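\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ii}{\mathrm{i}}
\begin{document}

\title{Provably Consistent Oil Spill Segmentation in SAR Imagery using Fixed-Size Quantum-Annealed SVMs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Oil spill response depends on fast and reliable segmentation of Synthetic Aperture Radar (SAR) imagery. An ensemble of Support Vector Machines (SVMs), each trained on 40 pixels by a quantum annealer, was recently reported to match its classical counterpart on this task. It is shown here that both ensembles can remain arbitrarily close to chance on noiseless data, however many learners are used. The limitation is removed by coupling the 40-pixel problems through their linear terms, with no change to the qubit count, couplers, or encoding.

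The coupled classifier is proved to converge to the optimal balanced accuracy for every feature distribution, even with one bit per coefficient and an arbitrarily noisy annealer. The guarantee holds exactly when the encoding step lies below an explicit threshold, which the standard integer encoding always satisfies. For separated classes, the numbers of annealer calls and support vectors are independent of the sample size. The ground state of the bias-free training problem is also shown to lie within one encoding step, times a polylogarithmic factor, of the classical SVM at every pixel and every bandwidth. All results are theoretical.
\end{abstract}

\section{Introduction}
An oil slick spreads within hours, so a map of its extent is useful only if it arrives quickly and can be trusted. Satellite Synthetic Aperture Radar (SAR) observes the sea through cloud and darkness, and pixel-wise Support Vector Machines (SVMs) turn these observations into masks at modest cost.

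Strauss and Sharma \cite{source} trained such a classifier by quantum annealing. Their ensemble contains 500 SVMs, each fitted to 40 pixels by solving a quadratic unconstrained binary optimization (QUBO) problem. On Sentinel-1 imagery it reached an Intersection-over-Union (IoU) of 0.60 and a balanced accuracy of 0.89, as did classical and gate-based ensembles. This parity leaves open how much accuracy is lost to the two restrictions imposed by the hardware: small problems and few bits per coefficient.

In this work, observed parity with a classical ensemble is strengthened to proved convergence to the best possible pixel-wise classifier, under both restrictions. A coupled training procedure is developed whose QUBOs differ from those of the ensemble only in their linear terms. It is consistent for every distribution, and the admissible range of encoding steps is determined exactly (Theorem~\ref{thm:main}). Independent ensembles with a fixed block size have no such guarantee, whether they are classical, annealed, or gate-based (Theorem~\ref{thm:floor}). Finally, a deterministic bound is given on the difference between the QUBO ground state and the classical SVM (Theorem~\ref{thm:prox}). No experiments were run, and no new Sentinel-1 scores are claimed.

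\section{Background and Related Work}
Oil damps short surface waves and appears dark in SAR images, as do calm water and natural films. Deep networks address this ambiguity with large annotated datasets \cite{trujillo}, whereas the pipeline of \cite{source} uses five local features per pixel. That pipeline adapts the ensemble of Cavallaro et al.\ \cite{cavallaro}, which rests on the QUBO of Willsch et al.\ \cite{willsch}. There the SVM coefficients are small integers, and the limited size of the annealer is handled by averaging independently trained learners. Zardini et al.\ \cite{zardini} instead train local models on neighborhoods of the data.

Coarse coefficients have mainly been studied by experiment. Anguita et al.\ \cite{anguita} trained integer SVMs by branch and bound. For the linear kernel, M\"ucke \cite{muecke} found that one bit is often competitive and that the solution collapses to zero when the step is large, and left the generality of the first finding open. Mizuki et al.\ \cite{mizuki} tune the formulation automatically. Dutta and Hasan \cite{dutta} use a QUBO to propose an active set and then compute real coefficients classically. These studies do not establish consistency of the few-bit classifier.

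For real coefficients, consistency and learning rates are well understood \cite{sc,hamm}. That theory applies to near-minimizers of the regularized hinge loss. With a fixed step, changing one coefficient moves the score by a constant amount, so a QUBO solution need not be such a near-minimizer. Discrepancy theory shows that Gaussian kernel sums admit accurate roundings \cite{tai}, but it does not show that the state of lowest energy is one of them.

This work addresses both gaps. The update scheme itself is borrowed from SVM decomposition \cite{osuna,keerthi} and sub-QUBO methods \cite{qbsolv}. The contribution is the statistical analysis of its discrete stopping points, and of the ground state. Other borrowed ideas are credited where they are used.

\section{Methodology}
The training set consists of $n$ pixels with features $x_i\in X=[0,1]^d$ and labels $y_i=+1$ (oil) or $y_i=-1$ (water). In \cite{source}, $d=5$. That paper does not report its annealing hyperparameters, so the Gaussian, base-two formulation of \cite{willsch} is used with all parameters left free. Let
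\[
k(x,x')=e^{-\gamma|x-x'|^2},\qquad \kappa=k+\xi,
\]
where $\gamma>0$ and $\xi\ge0$ is the penalty weight. Let $\cH$ be the reproducing kernel Hilbert space of $\kappa$, with norm $\|\cdot\|$.

With $K\ge1$ bits and step $\Delta>0$, each coefficient $\alpha_i$ lies in $\{0,\Delta,\dots,C\}$, where $C=(2^K-1)\Delta$. The integer encoding of \cite{willsch} is $\Delta=1$. A \emph{state} is the vector $u$ with $u_i=y_i\alpha_i$. Its QUBO energy is
\begin{equation}\label{eq:E}
E(u)=\tfrac12\|f_u\|^2-\sum_i y_iu_i,\qquad f_u=\sum_i u_i\kappa(x_i,\cdot),
\end{equation}
with gradient $g_i=f_u(x_i)-y_i$. The relevant measure of coarseness turns out to be
\[
\omega=\Delta\,(1-e^{-\gamma d})<\Delta .
\]

Let $U$ be the set of indices at which $u_i$ can be raised by $\Delta$, and $D$ the set at which it can be lowered. A \emph{move} raises one coordinate, lowers one coordinate, or does both. A state is \emph{$\tau$-stable} if no move reduces $E$ by more than $\tau\Delta$. Every ground state is $0$-stable. Put $\theta=\Delta(1+\xi)/2+\tau$. Expanding \eqref{eq:E} shows that a $\tau$-stable state satisfies, for all $i\in U$ and $j\in D$,
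\begin{gather}
g_i\ge-\theta,\qquad g_j\le\theta,\label{eq:single}\\
g_j-g_i\le\Delta\,(1-k(x_i,x_j))+\tau\le\omega+\tau.\label{eq:pair}
\end{gather}

\emph{Coupled training} takes a tolerance $\tau>0$, starts from $u=0$, and repeats the following steps until $u$ is $\tau$-stable.
\begin{enumerate}
\item A move that reduces $E$ by more than $\tau\Delta$ is found, and any block $\mathcal B$ of at most 40 pixels containing its indices is selected.
\item With $f_{\rm out}=\sum_{j\notin\mathcal B}u_j\kappa(x_j,\cdot)$, the annealer is given
\[
\tfrac12\sum_{i,j\in\mathcal B}u_iu_j\kappa(x_i,x_j)-\sum_{i\in\mathcal B}u_i\bigl(y_i-f_{\rm out}(x_i)\bigr).
\]
\item Among the returned samples and the move from step~1, the update of lowest energy is kept.
\end{enumerate}
Up to a constant, step~2 is $E$ with the other coordinates frozen. It has the same couplers as the weak learner on $\mathcal B$, so the same embedding can be used. Since $E(0)=0$ and $E\ge-nC$, at most $(2^K-1)n/\tau$ calls are made, whatever the annealer returns. For $\tau=1/\log n$ this is $O(n\log n)$. Each stability check takes $O(n^2)$ classical operations.

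The bias is set by a truncated form of the two-threshold rule of \cite{keerthi}:
\[
m=\min\{\theta,\min_{i\in U}g_i\},\qquad M=\max\{-\theta,\max_{j\in D}g_j\}.
\]
With $c=(m+M)/2$, a pixel is labeled oil when the score $F_u=f_u-c$ is positive. The bias formula of \cite{willsch} amounts to replacing $c$ by $c_W$, the mean of the $g_i$ with weights $\alpha_i(C-\alpha_i)$. If all these weights vanish, $c_W$ is taken to be $c$.

For the statistical results, the pixels are independent draws from a distribution $P$. Let $R(F)$ be the error probability of a score $F$, and $R^*$ its minimum over all measurable scores. Under balanced sampling, $1-R$ is the balanced accuracy. Let $L(h)=\Ex(1-yh(x))_+$ be the hinge risk, $\hat L$ its sample version, and $L^*$ its minimum. Clipping to $[-1,1]$ is written $[h]$ and never increases the hinge loss.

Let $\eta(x)=P(y=1\mid x)$ and $\sigma=\operatorname{sign}(2\eta-1)$. Conditioning on $x$ gives the standard identity \cite{zhang}
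\[
L([h])-L^*=\Ex\,|2\eta-1|\,(1-\sigma[h]).
\]
Also, $R(F)-R^*$ is the integral of $|2\eta-1|$ over the set where the label of $F$ differs from $\sigma$. If $\|F-h\|_\infty\le r<1$, then $\sigma[h]\le r$ on that set. Hence
\begin{equation}\label{eq:calib}
R(F)-R^*\le\frac{L([h])-L^*}{1-r}.
\end{equation}

Two published facts about the Gaussian kernel on $X$ are used. Its Hilbert space is dense in the continuous functions under the supremum norm \cite[Ch.~4]{sc}. Its ball of radius $r$ has an $\epsilon$-net in that norm of log-cardinality $O(\log^{d+1}(r/\epsilon))$ as $r/\epsilon\to\infty$ \cite{zhou}. Both facts extend to $\cH$, which adds only a constant component of size at most $\sqrt\xi\,\|f\|$.

\section{Results}
The guarantees are summarized in Table~\ref{tab:summary}. Accuracy is treated first, followed by computational cost and by the relation to the classical SVM.

\begin{table*}[!t]
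\centering
\caption{Guarantees for Fixed Hyperparameters as the Number $n$ of Training Pixels Grows}
\label{tab:summary}
\begin{tabular}{lcc}
 & Averaged independent ensemble & Coupled training ($\omega<2$)\\
\hline
Pixels per QUBO & 40 & 40\\
Limiting balanced accuracy & can be near $1/2$ when the optimum is $1$ & optimal for every distribution\\
Annealer calls, general case & $n/40$ & $O(n\log n)$\\
Annealer calls, separated classes & $n/40$ & $O(1)$\\
Support vectors, separated classes & at least one per non-constant learner & $O(1)$\\
Error, separated classes & can be near $1/2$ & $O(n^{-1}\log n)$\\
\end{tabular}
\end{table*}

\begin{theorem}\label{thm:main}
Fix $\gamma$, $\xi$, $K$, and $\Delta$.

(a) If $\omega<2$, then for every $P$ and every sequence $\tau_n\to0$,
\[
\max_{u\ \tau_n\text{-stable}}R(F_u)\longrightarrow R^*\quad\text{almost surely.}
\]
If $\omega<1$, the same holds with $c_W$ in place of $c$.

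(b) If $\omega\ge2$, there is a balanced $P$ with $R^*=0$ for which every sample has a ground state of error $1/2$, under any bias rule.
\end{theorem}

The integer encoding always has $\omega<1$. Part (a) therefore covers coupled training, and also the unmodified ground-state classifier of \cite{willsch} in base two.

The proof rests on the fact that a stable state nearly solves a \emph{continuous} SVM problem with a position-dependent bias. This bias need not vanish as $n$ grows, but it varies too little to change a confident label.

\begin{lemma}\label{lem:offset}
Let $u$ be $\tau$-stable and $f=f_u$. There is a $\Delta\sqrt\gamma$-Lipschitz function $s:X\to[-\theta,\theta]$ with $\|s-c\|_\infty\le(\omega+\tau)/2$ and $\|s-c_W\|_\infty\le\omega+\tau$ such that, for every $H\in\cH$,
\begin{equation}\label{eq:oracle}
\hat L(f-s)+\frac{\|f\|^2}{2Cn}\le\hat L(H-s)+\frac{\|H\|^2}{2Cn}+\tau .
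\end{equation}
\end{lemma}

\begin{IEEEproof}
By \eqref{eq:single}, $m,M\in[-\theta,\theta]$. If $M\le m$, take $s\equiv c$. Otherwise $m$ and $M$ are attained at indices in $U$ and $D$, so $M-m\le\omega+\tau$ by \eqref{eq:pair}. In that case, as in McShane's extension formula, take
\[
s(x)=\min\Bigl\{M,\ \min_{i\in U}\bigl(g_i+\Delta(1-k(x_i,x))\bigr)\Bigr\}.
\]
Then $m\le s\le M$, and $s$ is $\Delta\sqrt\gamma$-Lipschitz because $k(x_i,\cdot)$ is $\sqrt\gamma$-Lipschitz. An index with $0<\alpha_i<C$ lies in $U\cap D$, so $m\le c_W\le M$ if one exists. The bounds on $s-c$ and $s-c_W$ follow in both cases.

Put $e_i=g_i-s(x_i)$. By construction $e_i\ge0$ on $U$, and by \eqref{eq:pair} and the definition of $M$, $e_i\le\tau$ on $D$. Consider a real $v$ in the interval $y_i[0,C]$. If $v>u_i$ then $i\in U$, and if $v<u_i$ then $i\in D$. Hence $(v-u_i)e_i\ge-\tau C$. Since $C(1-y_it)_+=\max_v v(y_i-t)$ for every real $t$,
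\begin{align*}
&C\bigl(1-y_i(f-s)(x_i)\bigr)_+=\max_v(-ve_i)\le-u_ie_i+\tau C\\
&\quad\le C\bigl(1-y_i(H-s)(x_i)\bigr)_++u_i(H-f)(x_i)+\tau C .
\end{align*}
Sum over $i$ and divide by $Cn$. The claim follows from
\[
\sum_iu_i(H-f)(x_i)=\langle f,H-f\rangle\le\tfrac12\|H\|^2-\tfrac12\|f\|^2 .
\]
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
(a) Assume $\tau_n\le1$ and put $\bar\theta=\Delta(1+\xi)/2+1$. Let $\mathcal S$ be the set of $\Delta\sqrt\gamma$-Lipschitz functions on $X$ bounded by $\bar\theta$. It is compact in the supremum norm.

Fix $\epsilon>0$. Continuous functions are dense in $L^1$, so there is a continuous $G$ with $L(G)\le L^*+\epsilon$. By density of $\cH$ and compactness of $\mathcal S$, there is a finite $r_\epsilon$ such that every $s\in\mathcal S$ admits an $H$ with $\|H\|\le r_\epsilon$ and $\|H-s-G\|_\infty\le\epsilon$. For every stable state, \eqref{eq:oracle} then gives
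\begin{equation}\label{eq:emp}
\hat L([f-s])\le\hat L(G)+\epsilon+\frac{r_\epsilon^2}{2Cn}+\tau_n .
\end{equation}

Taking $H=0$ in \eqref{eq:oracle} gives $\|f\|^2\le2Cn(\bar\theta+2)$. Consider the class of all $[f-s]$ with $f$ in this ball and $s\in\mathcal S$. It does not depend on the sample, and it has an $\epsilon$-net of size $\exp O(\log^{d+1}n)$. The losses lie in $[0,2]$. By Hoeffding's inequality, $|L-\hat L|$ exceeds $\epsilon$ somewhere on the net with probability at most $2\exp(O(\log^{d+1}n)-n\epsilon^2/2)$, which is summable. Almost surely, therefore, $|L-\hat L|\le3\epsilon$ on the whole class for large $n$, and $\hat L(G)\to L(G)$.

With \eqref{eq:emp}, this gives $L([f-s])\le L^*+6\epsilon$ for all stable states and all large $n$. Since $F_u-(f-s)=s-c$, inequality \eqref{eq:calib} yields
\[
R(F_u)-R^*\le\frac{6\epsilon}{1-(\omega+\tau_n)/2}.
\]
For $c_W$ the denominator is $1-\omega-\tau_n$. Letting $\epsilon\to0$ along a sequence proves (a).

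(b) Put mass $1/2$ on an oil pixel and on a water pixel at opposite corners of $X$, and let $q=e^{-\gamma d}$. Let $a$ and $b$ be the sums of the $\alpha_i$ at the two corners. Then
\[
E=\tfrac{1-q}{2}(a^2+b^2)-a-b+\tfrac{q+\xi}{2}(a-b)^2 .
\]
Each of $a,b$ is either zero or at least $\Delta$, and $(1-q)\Delta\ge2$. Thus $E\ge0$, so $u=0$ is a ground state. Its score is constant.
\end{IEEEproof}

Two-coordinate moves cannot be omitted: for $\Delta=1$ and $\xi\ge1$, no single step improves $u=0$. The coupling between blocks cannot be omitted either, as the next theorem shows.

An \emph{independent ensemble} applies one fixed, possibly randomized, solver independently to $T$ disjoint blocks of $B$ pixels. Each run returns a score $\varphi=\sum_i\alpha_iy_ik(x_i,\cdot)+\beta$ with $0\le\alpha_i\le C$ and $|\beta|$ bounded by a constant. This includes classical SVMs, annealed SVMs, and averages over several annealer samples. Here $k$ may be any non-constant Lipschitz kernel with unit diagonal, which includes the rotation-gate kernel of \cite{source}.

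\begin{theorem}\label{thm:floor}
Fix an independent ensemble and $0<\delta<1/2$. There is a balanced $P$ on at most three points, with $R^*=0$, for which the averaged score almost surely has balanced accuracy at most $1/2+\delta$ for all large $T$. There is also such a $P$ for which the balanced accuracy of majority voting almost surely fails to converge to $1$.
\end{theorem}

\begin{IEEEproof}
Choose $a,b\in X$ with $k(a,b)<1$, and let $P_0$ put mass $1/2$ on $(a,+1)$ and on $(b,-1)$. Under $P_0$,
\[
\varphi(a)-\varphi(b)=(1-k(a,b))\textstyle\sum_i\alpha_i\ge0 .
\]
If this has mean zero, then $a$ and $b$ almost surely receive the same label, and $P_0$ suffices. Otherwise $\Ex\varphi(a)$ or $\Ex\varphi(b)$ is nonzero. Assume the former; the other case is identical with the classes exchanged.

Take points $a_l\to a$ distinct from $a$ and $b$. Put masses $1/2$, $1/2-t$, and $t$ on $(a,+1)$, $(a_l,-1)$, and $(b,-1)$. Conditioning on the $3^B$ possible blocks shows that $\Ex\varphi(a)$ is a polynomial in $t$ of degree at most $B$, with coefficients bounded uniformly in $l$. Along a subsequence it converges to a polynomial $p$. The value $t=1/2$ gives $P_0$, so $p(1/2)\ne0$. Hence $p(t)\ne0$ for some $t\in(0,\delta)$.

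The scores are uniformly Lipschitz, so for large $l$ in the subsequence both $\Ex\varphi(a)$ and $\Ex\varphi(a_l)$ have the sign of $p(t)$. By the law of large numbers, $a$ and $a_l$ eventually receive the same label. The error is then at least $1/2-t$.

For voting, suppose first that $\Pr(\varphi(a)>0)\le1/2$ under $P_0$. Then water almost surely wins at $a$ for infinitely many $T$. Otherwise $\Pr(\varphi(a')>0)>1/2$ for some $a'\notin\{a,b\}$ near $a$. Moving mass $t$ from $(b,-1)$ to $(a',-1)$ changes this probability by at most $Bt$. For small $t>0$, the water pixel $a'$ is eventually labeled oil.
\end{IEEEproof}

Theorem~\ref{thm:main} also controls IoU, through the known reduction of ratio metrics to weighted errors \cite{koyejo}. Let $\rho\in(0,1)$ be the oil fraction in the scenes. In terms of the true and false positive rates, the population IoU is $J=\mathrm{TPR}/(1+\Phi)$, where $\Phi=\mathrm{FPR}\,(1-\rho)/\rho$. Let $J^*$ be its supremum over all pixel-wise rules.

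\begin{corollary}\label{cor:iou}
Let $\omega<2$, $\tau_n\to0$, and $0<j\le J^*$. Let training pixels be drawn from the oil class with probability $\rho'=\rho/(\rho+j(1-\rho))$, and from the water class otherwise. Then coupled training almost surely satisfies
\[
\liminf_{n\to\infty}J\ \ge\ \frac{j}{1-(J^*-j)}\ \ge\ j+j\,(J^*-j).
\]
\end{corollary}

Thus any suboptimal pixel-wise baseline of IoU $j>0$ is strictly exceeded in the limit, and $j=J^*$ attains the optimum.

\begin{IEEEproof}
Under this sampling, $R=\rho'(1-\mathrm{TPR}+j\Phi)$. Every rule has $\mathrm{TPR}-j\Phi=J+(J-j)\Phi$ with $\Phi$ bounded, so the supremum of this quantity is at least $J^*$. By Theorem~\ref{thm:main}, the trained rule has $\mathrm{TPR}-j\Phi\ge J^*-o(1)$. This gives
\[
J-j\ge\frac{J^*-j-o(1)}{1+\Phi},\qquad 1+\Phi\le\frac{1-J^*+j+o(1)}{j},
\]
where the second inequality uses $\mathrm{TPR}\le1$. Combining the two proves the claim.
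\end{IEEEproof}

Direct evaluation of a score takes time proportional to the number of support vectors. For separated classes the discrete grid keeps this number bounded, by the argument used for the perceptron in \cite{graepel}.

\begin{corollary}\label{cor:sep}
Suppose some $H\in\cH$ has $yH(x)\ge1$ almost surely, which holds whenever the classes have disjoint supports. Fix $\tau>0$ with $\omega+\tau<2$, and let $N=\lfloor(1+\theta)\|H\|^2/\Delta\rfloor$. Coupled training makes at most $\|H\|^2/(2\tau\Delta)$ calls and returns at most $N$ support vectors. For $n>N+2$, with probability at least $1-\delta$,
\[
R(F_u)\le\frac{(N+2)\log\bigl(2^K(n+1)\bigr)+\log(1/\delta)}{n-N-2}.
\]
\end{corollary}

\begin{IEEEproof}
Every state has $\sum\alpha_i\le\langle f_u,H\rangle$. Hence $E\ge-\|H\|^2/2$, which bounds the number of calls. By \eqref{eq:single}, $y_if_u(x_i)\le1+\theta$ whenever $\alpha_i>0$, so $\|f_u\|^2\le(1+\theta)\sum\alpha_i$. Cauchy--Schwarz gives $\sum\alpha_i\le(1+\theta)\|H\|^2$, and each nonzero $\alpha_i$ is at least $\Delta$.

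If $\alpha_i=0$, then $y_iF_u(x_i)\ge1-(M-m)/2>0$. The score is determined by the support vectors, their coefficients, and at most two pixels attaining $m$ and $M$. There are at most $(2^K(n+1))^{N+2}$ such descriptions. A fixed description yields a score that has error above $\epsilon$, yet is correct on all remaining pixels, with probability at most $e^{-\epsilon(n-N-2)}$. A union bound completes the proof.
\end{IEEEproof}

The distributions in Theorem~\ref{thm:floor} have separated classes. On them, for large $n$, coupled training is more accurate than the ensemble while making fewer annealer calls.

The last theorem compares the annealed and classical SVMs on the same data, with no distributional assumption. Let $u^*$ minimize $E$ over real $\alpha\in[0,C]^n$. By duality, $f^*=f_{u^*}$ is the classical SVM that minimizes $\hat L(f)+\|f\|^2/(2Cn)$. Below, $A_d$ denotes constants that depend only on $d$.

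\begin{theorem}\label{thm:prox}
Let $u$ be any state whose energy is within $\Gamma$ of the ground-state energy.

(a) For every $n$ and every training set in $X$,
\[
\|f_u-f^*\|^2\le\tfrac14\Delta^2\bigl(\xi+A_d(1+\sqrt\gamma)^d\bigr)+2\Gamma .
\]

(b) If $\xi=0$, then for every $\gamma$ and every training set in $\mathbb R^d$,
\[
\|f_u-f^*\|_\infty^2\le A_d\bigl(\Delta^2\log^{3d/2}(2nC/\Delta)+\Gamma\bigr).
\]
\end{theorem}

Since $\|f\|_\infty\le\sqrt{1+\xi}\,\|f\|$, both parts bound the score difference at every pixel. The masks of $f_u$ and $f^*$ agree wherever $|f^*|$ exceeds that difference. Independent rounding of the coefficients would give only $\Delta^2(1+\xi)n/4+2\Gamma$ in (a).

The proof uses a rounding walk in the style of Beck and Fiala \cite{beck}. Eigenvector-guided walks also appear in \cite{larsen}.

\begin{lemma}\label{lem:round}
Let the $x_i$ lie in a cube of side $a>0$, and let $p\in\mathbb R^n$. Each $p_i$ can be randomly rounded up or down to $z_i\in\Delta\mathbb Z$, with grid values left fixed, so that $\Ex z=p$ and
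\[
\Ex\|f_z-f_p\|^2\le\tfrac14\Delta^2\bigl(\xi+A_d(1+a\sqrt\gamma)^d\bigr).
\]
\end{lemma}

\begin{IEEEproof}
By scaling and shifting, assume $\Delta=1$ and $p\in[0,1]^n$. Let $\Lambda_r$ be the maximum, over sets of $r$ indices, of the least eigenvalue of their Gram matrix under $\kappa$. By interlacing, $\Lambda_r$ is nonincreasing.

Run stages $r=n,\dots,1$. At the start of stage $r$, at most $r$ coordinates are fractional. If there are fewer, do nothing. Otherwise move along a least eigenvector of their Gram matrix until a coordinate reaches $0$ or $1$, choosing the direction at random so that the step $\delta_r$ has mean zero. Then $\|f_{\delta_r}\|^2\le\Lambda_r|\delta_r|^2$.

The steps are martingale differences. Given the vector at the start of stage $r$, at most $r$ coordinates of $z$ are random, each with variance at most $1/4$. Thus $\sum_{l\le r}\Ex|\delta_l|^2\le r/4$, and summation by parts gives
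\[
\Ex\|f_z-f_p\|^2\le\sum_r\Lambda_r\,\Ex|\delta_r|^2\le\tfrac14\sum_r\Lambda_r .
\]

To bound this sum, let $q=\lfloor d/2\rfloor+1$ and $b=\lceil a\sqrt\gamma\rceil$. Let $N_d$ exceed by one the dimension of the polynomials of degree less than $q$. Suppose $r\ge N_d(bl)^d$ for an integer $l\ge1$. Among any $r$ points, some $N_d$ lie in a cube of side at most $1/(l\sqrt\gamma)$, with center $x_0$. Choose a unit vector $w$ on these points that annihilates all such polynomials. In particular $\sum w_j=0$, which removes $\xi$. With $\zeta\sim\mathcal N(0,2\gamma I)$, Taylor's theorem and Cauchy--Schwarz give
\begin{align*}
\|f_w\|^2&=\Ex\Bigl|\sum_jw_je^{\ii\zeta\cdot(x_j-x_0)}\Bigr|^2\\
&\le\sum_j\frac{\Ex|\zeta\cdot(x_j-x_0)|^{2q}}{(q!)^2}\le A_d\,l^{-2q}.
\end{align*}
So $\Lambda_r\le A_dl^{-2q}$. At most $A_db^dl^{d-1}$ values of $r$ lie between $N_d(bl)^d$ and $N_d(b(l+1))^d$, and $\sum_l l^{d-1-2q}$ converges. For $r<N_db^d$, use $\Lambda_1=1+\xi$ and $\Lambda_r\le\Lambda_2\le1$ for $r\ge2$. Hence $\sum_r\Lambda_r\le\xi+A_db^d$.
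\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:prox}]
An unbiased rounding $z$ of a feasible real vector $p$ is a state. Since $E$ is quadratic,
\begin{equation}\label{eq:compare}
E(u)\le E(p)+\tfrac12\Ex\|f_z-f_p\|^2+\Gamma .
\end{equation}
Put $\nu=u-u^*$ and $g_i^*=f^*(x_i)-y_i$. Optimality of $u^*$ on a box gives $\nu_ig_i^*\ge0$ for each $i$. Hence $E(u)-E(u^*)\ge\|f_\nu\|^2/2$. Part (a) follows from \eqref{eq:compare} with $p=u^*$ and Lemma~\ref{lem:round}.

For (b), the comparison is localized by a smooth cutoff, as in Caccioppoli's inequality. After translation and scaling, it suffices to bound $f_\nu(0)$ when $\gamma=1/2$. Let
\[
\ell=\max\{\ell_d,\ 16\log(2nC/\Delta)\},\qquad\epsilon=(1+\ell^2)^{-1},
\]
where $\ell_d$ is a sufficiently large constant. Put $\chi(x)=e^{-\epsilon|x|^2}$, $\mu_i=\chi(x_i)\nu_i$, and
\[
I_1=\langle f_\mu,f_\nu\rangle,\qquad I_2=\|f_\mu\|^2 .
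\]

\emph{Step 1: an upper bound on $I_1$.} The vector $p=u-\mu/2$ lies coordinatewise between $u$ and $u^*$, so it is feasible. The points with $\epsilon|x_i|^2\le\ell$ lie in a cube of side $O(\ell^{3/2})$, and their coordinates are rounded by Lemma~\ref{lem:round}. The others are rounded independently without bias, each with variance at most $\Delta|p_i-u_i|\le\Delta Ce^{-\ell}$. Thus
\[
W:=\Ex\|f_z-f_p\|^2\le A_d\Delta^2\ell^{3d/2}.
\]
Now $E(p)-E(u)=-\frac12\sum\mu_ig_i+I_2/8$, and $\sum\mu_ig_i=I_1+\sum\mu_ig_i^*\ge I_1$. By \eqref{eq:compare},
\begin{equation}\label{eq:I1}
I_1\le I_2/4+W+2\Gamma .
\end{equation}

\emph{Step 2: $I_2\le2I_1+\Delta^2$.} Write $\bar x=(x+x')/2$ and $v=x-x'$. For $a,b>0$ and real $w$, let $S=1+a+w^2/(4b)$. Gaussian integration over $\zeta\in\mathbb R^d$ and then $t\in\mathbb R^d$ gives
\begin{align*}
&\iint e^{-\frac{|x-t|^2+|x'-t|^2}{2}+\ii\zeta\cdot v}\,e^{-a|t|^2-b|\zeta|^2+\ii w\,t\cdot\zeta}\,d\zeta\,dt\\
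&=\frac{\pi^d}{(bS)^{d/2}}\exp\Bigl(-|\bar x|^2-\frac{1+b}{4b}|v|^2+\frac1S\Bigl|\bar x-\frac{wv}{4b}\Bigr|^2\Bigr).
\end{align*}
For $(a,b,w)=(\epsilon,1-\epsilon,2\epsilon)$, one has $S=1/(1-\epsilon)$, and the right side equals $\pi^d\chi(x)k(x,x')$. For $(a,b,w)=(\frac{2\epsilon}{1-2\epsilon},\frac1{1+2\epsilon},0)$, it equals $\pi^d\chi(x)\chi(x')k(x,x')/\beta$, where $\beta=(1-4\epsilon^2)^{-d/2}$. Define
\begin{gather*}
Q(t,\zeta)=\pi^{-d}\Bigl|\sum_j\nu_je^{-|x_j-t|^2/2+\ii\zeta\cdot x_j}\Bigr|^2,\\
q_1=\epsilon|t|^2+(1-\epsilon)|\zeta|^2,\qquad q_2=\frac{2\epsilon|t|^2}{1-2\epsilon}+\frac{|\zeta|^2}{1+2\epsilon}.
\end{gather*}
Summing the two identities against $\nu_i\nu_j$ and taking real parts gives
\[
I_2-2I_1=\iint Q\,\bigl(\beta e^{-q_2}-2e^{-q_1}\cos(2\epsilon\,t\cdot\zeta)\bigr)\,d\zeta\,dt .
\]
Here $0\le Q\le\pi^{-d}(nC)^2$ and $q_2\ge(1-2\epsilon)q_1$. The arithmetic--geometric mean inequality gives $|2\epsilon\,t\cdot\zeta|\le q_1\sqrt{\epsilon/(1-\epsilon)}=q_1/\ell$.

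Where $q_1\le\ell$, the factor multiplying $Q$ is at most $(\beta e^{2\epsilon\ell}-2\cos1)e^{-q_1}$. This is negative for large $\ell_d$, because $2\cos1>1$. Where $q_1>\ell$, the factor is at most $4e^{-q_1/2}\le4e^{-\ell/4}e^{-q_1/4}$. Since
\[
\iint e^{-q_1/4}\,d\zeta\,dt=\frac{(4\pi)^d}{(\epsilon(1-\epsilon))^{d/2}}\le(8\pi\ell)^d,
\]
it follows that $I_2-2I_1\le4(nC)^2(8\ell)^de^{-\ell/4}$. This is at most $\Delta^2$, because $(8\ell)^de^{-\ell/8}\le1$ and $4(nC)^2e^{-\ell/8}\le\Delta^2$.

\emph{Step 3: evaluation at the origin.} Step~2 and \eqref{eq:I1} give $I_2\le4W+8\Gamma+2\Delta^2$. Let $\hat\mu(\zeta)=\sum_j\mu_je^{\ii\zeta\cdot x_j}$, and let $\phi_r$ be the density of $\mathcal N(0,rI)$. Then
\[
f_\nu(0)=\sum_j\mu_je^{-(1-2\epsilon)|x_j|^2/2}=\int\hat\mu\,\phi_{1-2\epsilon},
\]
while $I_2=\int|\hat\mu|^2\phi_1$. Since $\phi_{1-2\epsilon}\le(1-2\epsilon)^{-d/2}\phi_1\le2\phi_1$, Jensen's inequality gives $f_\nu(0)^2\le2I_2$. This proves (b).
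\end{IEEEproof}

For ground states, part (b) is optimal up to the logarithmic factor. To see this, let $C\ge1$ and $\Delta\le1/4$, and take two oil pixels with kernel value $q\in(0,1/2]$. Both optimal coefficients equal $1/(1+q)$, which can be placed midway between grid points. Every state then has $\|f_u-f^*\|_\infty\ge(1-q)\Delta/2\ge\Delta/4$.

\begin{corollary}\label{cor:bit}
There is $a_d>0$ such that, for $K=1$, $\xi=0$, and $C=a_d(\log2n)^{-3d/4}$, every ground state satisfies
\[
R(f_u)-R^*\le2\bigl(L([f^*])-L^*\bigr)
\]
for every sample, bandwidth, and distribution.
\end{corollary}

\begin{IEEEproof}
Here $\Delta=C$, so Theorem~\ref{thm:prox}(b) gives $\|f_u-f^*\|_\infty\le1/2$ for small $a_d$. Apply \eqref{eq:calib}.
\end{IEEEproof}

The clipped excess hinge risk on the right is the quantity bounded by classical SVM oracle inequalities \cite{sc,hamm}. Each such bound, taken at regularization $\lambda=(\log2n)^{3d/4}/(2a_dn)$, therefore holds for the excess error of the one-bit ground state at the cost of a factor of two.

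These results have limits. Optimality is relative to the chosen pixel features, so look-alikes with the same features as oil remain ambiguous. Independent sampling idealizes correlated imagery, and hard negative mining changes the distribution for which optimality holds. Theorem~\ref{thm:main} is asymptotic and Theorem~\ref{thm:floor} is a worst-case statement, so neither predicts the gain on a particular test set. Theorem~\ref{thm:prox} has unoptimized constants and does not assert that ground states of large QUBOs are easy to find. Finally, the guarantees hold for classical QUBO solvers as well, and no quantum speedup is implied.

\section{Conclusion}
Neither 40-pixel problems nor one-bit coefficients limit the accuracy that an annealed SVM can ultimately reach, whereas training the blocks independently can. Coupling the blocks through their linear terms gives optimal limiting accuracy for every distribution, provided the encoding step is below a sharp threshold. Future work includes evaluation on Sentinel-1 scenes, convergence rates for stable states when the classes overlap, and determining whether the logarithm in Theorem~\ref{thm:prox}(b) is necessary.

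\end{document}
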